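\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\kii}{\tilde\kappa}
\newcommand{\hii}{\tilde h}
\newcommand{\lo}{\underline\nu}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\model}[1]{\par\noindent$\blacktriangleright$ \emph{Model #1.}\ }

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title[Robust criticality in contact processes]
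{Robust criticality in attractive\\ three-state contact processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ecologists have suggested that local positive interactions can produce
power-law cluster sizes over a whole range of parameters. Van den Berg,
Bj\"ornberg and Heydenreich ruled this out for two 3-state contact
processes, given exponential convergence to equilibrium. We prove that
it does occur in other attractive 3-state contact processes: a
nearest-neighbour process on $\ZZ^2$, and a finite-range process on
$\ZZ^d$, $d\geq3$. On an open set of rates, the cluster-size tail of the
lower invariant measure lies between two negative powers, and
correlations decay no faster than a power. For $d\geq3$ all rates are
positive, and the cluster bounds survive every sufficiently small change
of the rates, attractive or not.
\end{abstract}
\maketitle

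%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and background}

In the standard models of percolation, cluster sizes follow a power law
only when a parameter is tuned to its critical value. Simulations of
ecosystems have led to the idea of \emph{robust criticality}: local
interactions alone might produce power laws on a substantial set of
parameters \cite{Kefi07,Kefi11,RPF}. For arid vegetation, K\'efi et al.\
\cite{Kefi07} attributed this to \emph{positive} interactions, by which
plants improve conditions for their neighbours. The present article asks
whether such behaviour is possible for a translation-invariant,
finite-range, attractive particle system. We show that it is.

The rigorous study of the question was begun by van den Berg,
Bj\"ornberg and Heydenreich \cite{BBH}. They considered two planar
3-state contact processes, Models A and B, and proved that the
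percolation transition is sharp. They deduced that for almost all
parameters the density-driven versions have no critical invariant
measure. The argument uses exponential convergence to a unique
equilibrium, which is proved for Model B and assumed for Model A. It
leaves open whether locality and attractiveness already exclude robust
power laws.

Much of what is known points in that direction. Sharpness holds for
Bernoulli percolation \cite{AB,Men}, the planar contact process
\cite{Berg11}, the random-cluster model \cite{DRT} and many other
dependent models; see \cite{HM} for a recent example and further
references. Polynomial decay on an interval of parameters is known when
long-range structure is built into the model, as in line percolation
\cite{HS}. In the physics literature, scale invariance without tuning is
usually traced to a conservation law or a continuous symmetry; see
\cite{GLS}.

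Our two processes, called Models C and D, have the same three states as
those of \cite{BBH}. They have no conserved density, no quenched
disorder and no global feedback, and they are started from a constant
configuration. The mechanism is that a seed of $k$ layers, which appears
with probability $e^{-O(k)}$, grows into a cluster of diameter $e^{ck}$
before it dies. This balance of two exponentials resembles the one behind
Griffiths singularities \cite{Gri}, but here the dynamics creates the
rare regions. The main difficulty is to prove that these very large
droplets, which can assist each other, do not take over the lattice.

The closest earlier work concerns monotone cellular automata that erase
finite islands, the \emph{eroders}. With two states, Toom \cite{Toom}
showed that eroders work in linear time and are stable under noise.
Exponential decay of correlations is known for a large class of them
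\cite{MP}. With more states, G\'acs and T\"orm\"a \cite{GT}
characterized the stable eroders in one dimension, where erosion is
still linear. De Menezes and Toom \cite{MT} found a planar 3-state eroder
that needs quadratic time, and G\'acs \cite{GacsToom} remarks that
exponential time is also possible. The example of \cite{MT} is, however,
unstable under noise. Each single layer of our models behaves like a
stable linear eroder of the kind studied in \cite{GT,Toom}. What is new
is the coupling between layers, which makes erosion exponentially slow,
and the proof that polynomial bounds hold in the presence of noise.

\subsection{Contact processes}
Configurations are elements $\eta$ of $\{-1,0,1\}^{\ZZ^d}$. A site is
\emph{degraded} in state $-1$, \emph{fertile} in state $0$ or $1$, and
\emph{vegetated} in state $1$. The \emph{desert} is the configuration in
which all sites are degraded. We call the last coordinate of a site its
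\emph{layer}, and the other $d-1$ coordinates \emph{lateral}. All
distances are in the supremum norm.

A process is \emph{attractive} if it preserves the stochastic order. An
attractive process started from the desert increases in law to its
\emph{lower invariant measure} $\lo$.

\subsubsection{Model C}
Here $d=2$. The \emph{west} neighbour of $v$ is $v-e_1$, and its
\emph{vertical} neighbours are $v\pm e_2$. The transitions are as
follows.
\begin{center}
\begin{tabular}{l|c|l}
Transition & Rate & Condition\\\hline
($-1$ or $0$) $\to1$ & $\lambda$ & west neighbour vegetated\\
$1\to0$ & $\kappa$ & west neighbour not vegetated\\
$0\to-1$ & $\kii$ & west neighbour degraded\\
$0\to1$ & $\mu$ & both vertical neighbours fertile
\end{tabular}
\end{center}
We call them \emph{spreading}, \emph{death}, \emph{degradation} and
\emph{germination}. Each is an increasing map of the configuration, so
the process is attractive. Throughout we assume that
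\begin{equation}\label{cone_eq}
0<\kii<\lambda<\kappa<\mu .
\end{equation}

In an isolated layer, a vegetated interval of length $N$ drifts east and
disappears after a time of about $N/(\kappa-\lambda)$. It leaves behind
a fertile interval of length about $N(\kappa-\kii)/(\kappa-\lambda)>N$,
which then disappears in its turn. If the same has happened in both
adjacent layers, germination restarts the cycle from the longer
interval. Thus a stack of layers gains a constant factor in length for
the loss of its two outer layers.

\subsubsection{Model D}
Here $d\geq3$, and we put $K=1000$. At rate $1$, each site $v$ is updated
according to the first line of the following table that applies.
\begin{center}
\begin{tabular}{c|l}
New state & Condition\\\hline
$1$ & $v-e_d$, $v$ and $v+e_d$ are fertile\\
$1$ & for each sign, some $v\pm e_1+je_2$, $|j|\leq K$, is vegetated\\
$0$ & for each sign, some $v\pm e_2+je_1$, $|j|\leq K$, is fertile\\
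$-1$ & otherwise
\end{tabular}
\end{center}
The first line is again called germination, and the process is again
attractive. Within a layer, vegetation spreads quickly along $e_2$ and
retreats slowly along $e_1$. Fertile soil does the opposite. Holes in a
large patch are repaired, which is not so in Model C.

\subsection{Perturbations}
The desert is absorbing in both models until spontaneous transitions are
added.

\begin{definition}\label{pert_def}
Let $0<h_0\leq\eps$. An \emph{$(h_0,\eps)$-perturbation} of Model C or D
is obtained by adding single-site transitions whose rates are translation
invariant and of finite range. In every configuration, the added rates
at a site sum to at most $\eps$, and the added rates of $-1\to0$ and
$0\to1$ are at least $h_0$. For Model C only, we require every added
transition to increase the state.
\end{definition}

The simplest example adds $0\to1$ at a constant rate $h$ and $-1\to0$ at
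a constant rate $\hii$, as in \cite{BBH}. In general a perturbation need
not be attractive. We say that a measure is \emph{reached from the
desert} if it is a limit point of the time-averaged laws of the process
started there. Such measures exist and are invariant. In the attractive
case $\lo$ is the only one.

\subsection{Outline}
Section~\ref{results_sec} states the results on robust criticality and
the two tail estimates behind them. Section~\ref{robust_sec} deduces the
former from the latter. Section~\ref{prel_sec} collects standard tools.
The upper tail estimate, which is the main part of the work, is proved in
Section~\ref{upper_sec}, and the lower one in Section~\ref{lower_sec}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{results_sec}

\subsection{Robust criticality}
Let $C_0$ be the nearest-neighbour cluster of vegetated sites containing
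the origin.

\begin{definition}\label{power_def}
A measure $\nu$ has \emph{power-law clusters} if there are
$a,b,c,C\in(0,\infty)$ such that, for all $n\geq1$,
\[
c\,n^{-a}\leq\nu(\diam C_0\geq n)\leq\nu(|C_0|\geq n)\leq C\,n^{-b}.
\]
\end{definition}

Such a measure has no infinite cluster at the origin, and is critical in
the sense of \cite[Definition~2.3]{BBH}. That definition asks only for a
subexponential tail of $|C_0|$, and so also admits the
stretched-exponential tails of droplets at phase coexistence.
Definition~\ref{power_def} excludes these.

The translation-invariant single-site dynamics of range $r$ are described
by finitely many rates. We give this set of systems the Euclidean
topology.

\begin{theorem}[Robust criticality]\label{main_thm}\leavevmode
\model{C} Let $\cK$ be a compact set of rates satisfying
\eqref{cone_eq}, and add spontaneous transitions $0\to1$ and $-1\to0$ at
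rates $h$ and $\hii$. There is $\eps>0$ such that $\lo$ has power-law
clusters for all $(\kii,\lambda,\kappa,\mu)\in\cK$ and all
$h,\hii\in(0,\eps]$.
\model{D} Let $d\geq3$ and $r\geq K$. Among all 3-state systems of range
$r$ on $\ZZ^d$ there is an open set $\cU$, consisting of perturbations
of Model D with strictly positive rates, on which every measure reached
from the desert has power-law clusters. The set $\cU$ has a nonempty
open subset consisting of attractive systems.
\end{theorem}

The correlation length is infinite throughout the attractive part of
these sets. Write $f_v$ for the indicator that $v$ is vegetated.

\begin{corollary}\label{cov_cor}
One may choose $\eps$ and $\cU$ so that, for each attractive system in
Theorem~\ref{main_thm}, there are $a',c'>0$ with
\[
\sup_{m\geq n}\Cov_{\lo}(f_0,f_{me_1})\geq c'n^{-a'}
\qquad\text{for all }n\geq1.
\]
\end{corollary}

\subsection{Tail estimates}
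The next two theorems hold for both models. For Model C, the number
$\eps$ can be chosen uniformly over compact sets of rates satisfying
\eqref{cone_eq}.

\begin{theorem}[Upper bound]\label{upper_thm}
For every $b>0$ there are $\eps>0$ and $C<\infty$ with the following
property. For every $(h_0,\eps)$-perturbation started from the desert,
at every time, the origin is fertile with probability at most $1/4$, and
\[
\PP(|C_0|\geq n)\leq Cn^{-b}\qquad\text{for all }n\geq1 .
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{lower_thm}
There is $\eps>0$ such that every $(h_0,\eps)$-perturbation admits
constants $a,c>0$ and times $t_n<\infty$ with the following property.
For every $n\geq1$, from every initial configuration and at every time
$t\geq t_n$,
\[
\PP(\diam C_0\geq n)\geq cn^{-a},
\]
and for every $F\se\{0,e_1,\dotsc,ne_1\}$,
\begin{equation}\label{F_eq}
\PP(\text{all sites of $F$ are vegetated})\geq c\,2^{-|F|}n^{-a}.
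\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{main_thm} shows that the analogue of the sharpness theorem
\cite[Theorem~2.6]{BBH} is false for lower invariant measures of
attractive finite-range systems, even if one asks only for
superpolynomial decay of the diameter. The power law has no universal
exponent: $a$ is finite for each system, while $b$ can be made
arbitrarily large by decreasing $\eps$.
\end{remark}

\begin{remark}
The proofs allow the added rates to depend on time. Hence
Theorems~\ref{upper_thm} and~\ref{lower_thm} also cover density-driven
processes in the sense of \cite[Definition~1.1]{BBH}, for any feedback
that keeps the added rates within the bounds of
Definition~\ref{pert_def}.
\end{remark}

\begin{remark}
We do not prove that the tail has an exact exponent. Our models are
anisotropic and were designed for the purpose, and we do not decide
whether Model A satisfies the convergence assumption of \cite{BBH}. Model
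C has no spontaneous deaths, and we do not expect its power law to
survive them. We leave open whether an attractive planar example with all
rates positive exists, and whether the clusters of 1's can behave in this
way under an \emph{upper} invariant measure.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of robust criticality}\label{robust_sec}

In this section we take Theorems~\ref{upper_thm} and~\ref{lower_thm} for
granted, and fix $\eps$ so that both hold, with $b=1$ say.

\subsection{Proof of Theorem~\ref{main_thm}}
The events in Definition~\ref{power_def} depend on finitely many sites.
So for any $(h_0,\eps)$-perturbation, both estimates pass to every
measure reached from the desert. For Model C it remains only to take
$h_0=\min\{h,\hii\}$.

For Model D, let $\cU$ consist of the systems in which every rate exceeds
that of Model D by a number in $(0,\eps/2)$. This set is open, and each
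member is an $(h_0,\eps)$-perturbation for some $h_0$.

Let $c(\eta,s)$ be the rate at which the origin jumps to $s$. The usual
coupling shows that a system is attractive if, for all $\eta\leq\zeta$,
\begin{align*}
\sum_{s'\geq s}c(\eta,s')&\leq\sum_{s'\geq s}c(\zeta,s')
&&\text{for }s>\zeta_0,\\
\sum_{s'\leq s}c(\eta,s')&\geq\sum_{s'\leq s}c(\zeta,s')
&&\text{for }s<\eta_0 .
\end{align*}
Model D satisfies these inequalities. Put
$S(\eta)=\sum_{|v|\leq r}\eta_v$, take $\delta>0$ small, and add
$\eps/4+\delta S(\eta)$ to each upward rate and $\eps/4-\delta S(\eta)$
to each downward rate. The result lies in $\cU$, and the inequalities are
now strict whenever $\eta$ and $\zeta$ differ within distance $r$ of the
origin. All nearby systems are therefore attractive. \qed

\subsection{Proof of Corollary~\ref{cov_cor}}
The measure $\lo$ is translation invariant and positively associated
(Section~\ref{corr_sec}). Write $g_i=f_{ine_1}$. As in Newman's
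inequality \cite{Newman}, the function $\sum_{i<l}g_i-\prod_{i<l}g_i$ is
increasing, so $\Cov(\prod_{i<l}g_i,g_l)\leq\sum_{i<l}\Cov(g_i,g_l)$.
Induction on $j$, the density bound in Theorem~\ref{upper_thm} and
\eqref{F_eq} give
\[
c\,2^{-j}(jn)^{-a}\leq\lo(g_1=\dotsb=g_j=1)
\leq4^{-j}+\sum_{i<l\leq j}\Cov(g_i,g_l).
\]
Take $j=\lceil C'\log(2n)\rceil$, with $C'$ so large that $4^{-j}$ is at
most half the left side. One of the fewer than $j^2$ covariances is then
at least $c'n^{-a'}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ingredients from the literature}\label{prel_sec}

\subsection{Graphical representation}\label{graph_sec}
We construct the processes from independent Poisson processes in the
usual way \cite{Liggett}. Each site has \emph{clocks} for the unperturbed
dynamics: four in Model C, and one in Model D. It also has \emph{marks}
for the added transitions. \emph{Up marks} occur at rate $h_0$ and raise
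the state by one if possible. The other marks occur at rate $\eps$, and
carry uniform labels that decide which of the remaining added
transitions, if any, takes place.

Suppose that during a unit of time a site sees two up marks, no other
mark and no clock ring. It is then vegetated at the end. Hence there is
$c_1>0$ such that, from any configuration, any $m$ given sites are all
vegetated one time unit later with probability at least $c_1^m$.

\subsection{Domination by product measures}
We use the theorem of Liggett, Schonmann and Stacey \cite{LSS} in the
following form.

\begin{lemma}\label{lss_lem}
For all $m,r\geq1$ and $\delta>0$ there is $\delta'>0$ with the following
property. Let a random subset of $\ZZ^m$ contain each point with
probability at most $\delta'$, and let its restrictions to sets at
distance more than $r$ be independent. Then it can be coupled so as to
lie inside a set containing each point independently with probability
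$\delta$.
\end{lemma}

\subsection{Correlation inequalities}\label{corr_sec}
Under a product measure, decreasing events are positively correlated
\cite{Harris60}. An attractive process that jumps only between comparable
configurations preserves positive association; see \cite{Harris77} and
\cite[Theorem~II.2.14]{Liggett}. In particular $\lo$ is positively
associated for each of our attractive systems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the upper bound}\label{upper_sec}

We first sketch the argument. After discretizing, we look at a window of
$w$ consecutive layers, and make no assumption about the layers outside
it. Suppose that some half-size subwindow contains no long-lived fertile
path. Then germination is rare in the next layer, and fertile paths there
live at most a constant factor longer. Adding one layer at a time bounds
the lifetime in the whole window by $e^{O(w)}$. A longer lifetime
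therefore forces an unlikely event in \emph{every} half-size subwindow,
or several such events in one of them. This recursion has probability
cost $e^{-\beta w}$ with $\beta$ large, which is polynomial in the
lifetime.

\subsection{Coarse graining}
Fix a large integer $M$ and a time $T$. The \emph{cell}
$q=(x,z,t)\in\ZZ^{d-1}\times\ZZ\times\ZZ$ stands for the sites of layer
$z$ with lateral coordinates in $Mx+[0,M)^{d-1}$, at time $tT$. Layers
are not grouped together. The \emph{position} of $q$ is
$\pi(q)=(x,t)\in\ZZ^d$. Given an integer $R$, a \emph{parent} of $q$ is a
cell $(x',z',t-1)$ with $|x'-x|\leq R$ and $|z'-z|\leq1$.

Start from the desert at time $0$. Let $A$ be the set of cells containing
a fertile site, and $B\se A$ the set of cells containing a vegetated
site. All these cells have $t\geq1$. Given a set $\Xi$ of cells, we call
$(x,z,t)$ \emph{exceptional} if it belongs to $\Xi$ together with both
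cells $(x,z\pm1,t)$. We call it \emph{dry} if, in at least one of the
layers $z\pm1$, it has no parent in $A$.

\begin{lemma}\label{coarse_lem}
There are $R\geq1$ and linear maps $\varphi_A,\varphi_B\colon\ZZ^d\to\RR$
with $|\varphi_A(y)|,|\varphi_B(y)|\leq R|y|$ such that the following
holds. For every $\delta>0$ we can choose $M,T,\eps$, and couple the
process with a set $\Xi$ containing each cell independently with
probability $\delta$, so that every non-exceptional cell $q$ satisfies:
\begin{enumerate}
\item[(a)] If $q\in A$, it has a parent in $A$ in its own layer.
\item[(b)] If $q\in B$ is dry, it has parents $q^+,q^-\in B$ in its own
layer with $\pm\varphi_B(\pi(q^\pm)-\pi(q))\geq1$.
\item[(c)] If $q\in A$ is dry and has no parent in $B$ in its own layer,
it has parents $q^+,q^-\in A$ in its own layer with
$\pm\varphi_A(\pi(q^\pm)-\pi(q))\geq1$.
\end{enumerate}
For Model C, the numbers $R,M,T,\eps$ can be chosen uniformly over
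compact sets of rates.
\end{lemma}

\begin{proof}
We take $T=\tau M$, and choose first $\tau$, then $R$, then $M$ large,
and finally $\eps$ small. Fix $q=(x,z,t)$ with $t\geq1$. Everything below
concerns the time interval $[(t-1)T,tT]$. Let $U_r$ be the set of sites
in layers $z-1,z,z+1$ whose lateral cell index is within $r$ of $x$. Call
$q$ \emph{regular} if three conditions hold. The first is that there are
no marks in $U_R$. The second is that no sequence of successive clock
rings in one layer of $U_R$, with consecutive sites within the range of
the unperturbed model, travels a distance $RM/10$. The third depends on
the model and is given below.

The expected number of sequences of $n$ rings starting at a given site is
at most $(CT)^n/n!$. So for large $R$, the second condition holds with
probability tending to $1$ as $M\to\infty$.

In the absence of marks, a site becomes fertile only through a fertile
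site of its own layer. Apart from germination, it becomes vegetated only
through a vegetated site of its own layer. The first two conditions thus
give (a). If $q$ is dry, they show that one adjacent layer stays degraded
in $U_{R/2}$, so that there is no germination in layer $z$ of $U_{R/2}$.
Under the hypotheses of (c), they show further that layer $z$ of
$U_{R/4}$ stays free of vegetation.

\model{C} Take $\tau$ so large that $\kii\tau\geq3$ and some integer $j$
satisfies $\lambda\tau+2\leq j\leq\kappa\tau-2$. Consider an interval
without vegetation. Move its left end one step east whenever the
spreading clock at that end rings. Move its right end one step east
whenever the death clock at the next site rings. In the absence of marks
and germination, the interval stays free of vegetation as long as it is
nonempty. Its ends move as Poisson processes of rates $\lambda$ and
$\kappa$. Similarly, in the absence of marks and vegetation, a degraded
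interval stays degraded, and its right end advances at rate $\kii$.

The third condition is that, for the intervals given by the cells
$(x-j\pm1,z,t-1)$ and $(x-1\pm1,z,t-1)$, all these Poisson processes stay
within $M/4$ of their means. Its probability tends to $1$. Under the
hypotheses of (b), if either cell $(x-j\pm1,z,t-1)$ had no vegetation,
then $q$ would have none. Under those of (c), if either cell
$(x-1\pm1,z,t-1)$ were entirely degraded, then so would be $q$. This gives
(b) and (c) with $\varphi_B(x,t)=x-jt$ and $\varphi_A(x,t)=x-t$.

\model{D} Start at a site of $q$ and move backwards in time. At each
clock ring of the current site, jump by some $ie_1+je_2$ with
$|i|,|j|\leq K$. The third condition is that every such trace makes at
least $M$ jumps. For a prescribed sequence of jumps, the jump times form
a Poisson process of rate $1$. The condition therefore fails with
probability at most
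$M^{d-1}(2K+1)^{2M}\PP(\mathrm{Poisson}(\tau M)<M)$, which tends to $0$
if $\tau$ is large.

Under the hypotheses of (b), the second line of the table lets us trace
a vegetated site of $q$ back through vegetated sites, with $i=1$ at every
jump, or with $i=-1$ at every jump. This gives (b) with
$\varphi_B(x,t)=x_1$. The third line gives (c) in the same way, with
$\varphi_A(x,t)=x_2$.

\smallskip
In both models, the irregular cells and their vertical neighbours form a
random set of arbitrarily small density, whose range of dependence does
not grow with $M$. Lemma~\ref{lss_lem} provides a set $\Xi$ containing
it. Every irregular cell is then exceptional.
\end{proof}

\subsection{Avoiding sparse obstacles}
The organization of noise into isolated islands on a sequence of scales
is due to G\'acs; see \cite{Gacs}, and also \cite{BG,DRS}. We need a
version adapted to backward paths.

Single out one coordinate of $\ZZ^m$ as time. A \emph{descent} is a
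sequence in $\ZZ^m$ in which each step decreases time by $1$ and has norm
at most $R$. A finite or infinite list of sets $P_i\se\ZZ^m$, with radii
$1\leq r_i\leq s_i$, is \emph{$\theta$-sparse} if
\[
r_{i+1}\geq r_i/\theta,\qquad \sum_ir_i/s_i\leq\theta,
\]
and no two points of $P_i$ have distance in $(r_i,s_i]$. Let $Z_i(c)$ be
the set of points within distance $cr_i$ of $P_i$, and let
$Z(c)=\bigcup_iZ_i(c)$. Put $\Gamma=10R^2$.

\begin{lemma}\label{dodge_lem}
Let $c\geq1$, and let $\theta$ be small enough in terms of $R$ and $c$.
Every $\theta$-sparse list has the following properties.
\begin{enumerate}
\item[(a)] A descent with $n$ points has at most $8cR\theta n+8cr_j$
points in $\bigcup_{i\leq j}Z_i(c)$.
\item[(b)] Let $S\se\ZZ^m$, and let $\varphi$ be linear with
$|\varphi(y)|\leq R|y|$. Suppose that from each $p\in S\setminus Z(c)$
there are descent steps to points $p^+,p^-\in S$ with
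$\pm\varphi(p^\pm-p)\geq1$. Then every point of $S$ within distance $R$
of the complement of $Z(\Gamma c)$ starts an infinite descent in
$S\setminus Z(c)$ that uses only these steps. In particular, if $S$ is
finite then $S\se Z(\Gamma c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two points of $Z_i(c)$ are at distance at most $(2c+1)r_i$ or more
than $s_i/2$. Cut the descent into at most $1+2Rn/s_i$ pieces of at most
$s_i/(2R)$ steps. Each piece has at most $4cr_i$ points in $Z_i(c)$,
since their times are distinct. Now sum over $i\leq j$.

(b) A \emph{$j$-visit} is a maximal run of consecutive points of the
descent in $Z_j(\Gamma c)$. When a $j$-visit begins at $p_0$, choose
$y\in P_j$ within distance $\Gamma cr_j$ of $p_0$, and give the visit a
sign $\sigma$ with $\sigma\varphi(p_0-y)\geq0$. From a point
$p\in Z(\Gamma c)$ we step to $p^\sigma$, where $\sigma$ is the sign of
the current visit of lowest index. Elsewhere we step to $p^+$.

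Suppose that this descent first meets $Z(c)$ at a point $p_n\in Z_j(c)$,
reached $n$ steps after the start $p_0$ of the current $j$-visit. Let $y$
and $\sigma$ belong to that visit. Since $(2\Gamma c+1)r_j+R\leq s_j$,
induction along the visit shows that every point of $P_j$ within distance
$\Gamma cr_j$ of the visit is within distance $r_j$ of $y$. Hence
$|p_n-y|\leq2cr_j$. On the other hand, $p_0$ is at distance more than
$\Gamma cr_j-R$ from $P_j$, so $n\geq8Rcr_j$.

By (a), at most $8\Gamma cR\theta n+8\Gamma c\theta r_j$ of the $n$ steps
are governed by a visit of index less than $j$. For small $\theta$ this
is at most $n/(2R^2+2)$. Each such step decreases $\sigma\varphi$ by at
most $R^2$, and each other step increases it by at least $1$. Therefore
\[
2Rcr_j\geq\sigma\varphi(p_n-y)\geq n/2\geq4Rcr_j,
\]
a contradiction.
\end{proof}

\subsection{Long paths force bad windows}
Let $L$ be a large integer, to be chosen in terms of $R$, and put
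\[
w_k=2^{k+1},\qquad \ell_k=L^{w_k},\qquad \rho_k=\ell_k^{3/2}
\qquad(k\geq0).
\]
Thus $\ell_{k+1}=\ell_k^2$. A \emph{$k$-window} is a set of $w_k$
consecutive layers.

\begin{definition}\label{bad_def}
A position $p$ is \emph{bad} for a $0$-window $W$ if $\Xi$ contains a
cell with position $p$ and layer in $W$. It is bad for a $(k+1)$-window
$W$ if the ball of radius $\rho_{k+1}$ around $p$ contains either
\begin{enumerate}
\item[(i)] for every $k$-window $W'\se W$, a position bad for $W'$; or
\item[(ii)] for some $k$-window $W'\se W$, four positions bad for $W'$,
at mutual distances greater than $6\rho_k$.
\end{enumerate}
\end{definition}

Whether $p$ is bad for a $k$-window $W$ depends only on the cells of $\Xi$
with layer in $W$ and position within distance $2\rho_k$ of $p$.

A \emph{path} is a sequence of cells of $A$, each followed by one of its
parents. The positions along a path form a descent. Let $V$ be an
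interval of layers and let $q\in A$ have its layer in $V$. We write
$G_V(q)$ for the finite set of cells that can be reached from $q$ by
paths with layers in $V$. The \emph{depth} $D_V(q)$ is the largest number
of steps of such a path. For a $k$-window $W$, we say that $q$ is
\emph{$W$-large} if $k=0$, or $D_W(q)\geq\ell_k$, or some path in
$G_W(q)$ visits every layer of $W$.

\begin{proposition}\label{peel_prop}
Let $L$ be large enough in terms of $R$, and assume properties (a)--(c)
of Lemma~\ref{coarse_lem}. If $W$ is a $k$-window and $q$ is $W$-large,
then $\pi(G_W(q))$ contains a position that is bad for $W$.
\end{proposition}

\begin{proof}
Fix $\theta$ so small that Lemma~\ref{dodge_lem} applies with
$c=1,2\Gamma,2\Gamma^2$, and $16\Gamma^2R\theta\leq1/2$. Put $g=6/\theta$
and $\Lambda=600\Gamma^2gR$. We require $L>\Lambda^2$ and
\begin{equation}\label{L_eq}
\rho_{j+1}/\ell_{j+1}=L^{2^{j+1}}\geq24R\,4^jg^2\qquad(j\geq0).
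\end{equation}

We use induction on $k$. By Lemma~\ref{coarse_lem}(a), a longest path
from $q$ within $W$ ends in an exceptional cell. This settles $k=0$.

Assume the statement up to $k$, and let $W$ be a $(k+1)$-window. By
moving $q$ along a longest path, we may assume that $q$ is $W$-large and
$D_W(q)\leq\ell_{k+1}$. Write $G=G_W(q)$. Then $\pi(G)$ lies within
distance $R\ell_{k+1}\leq\rho_{k+1}$ of $\pi(q)$. Suppose, for a
contradiction, that $\pi(q)$ is not bad for $W$.

Since (i) fails, some $k$-window $W^*\se W$ has no bad position in
$\pi(G)$. By induction, no cell of $G$ is $W^*$-large. A path visiting
every layer of $W$ contains a path within $W^*$ that visits every layer
of $W^*$. So there is no such path in $G$, and hence
$D_W(q)=\ell_{k+1}$.

For an interval $V$ with $W^*\se V\se W$, let $\Delta(V)$ be the maximum
of $\rho_k$ and of the depths $D_V(y)$, over all $y\in G$ with layer in
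$V$. Then $\Delta(W^*)=\rho_k$. We claim that
\begin{equation}\label{peel_eq}
\Delta(V\cup\{z\})\leq\Lambda\,\Delta(V)
\quad\text{whenever $z\in W\setminus V$ is adjacent to $V$.}
\end{equation}
Adding the $w_k$ missing layers one by one then gives
$\ell_{k+1}\leq\Lambda^{w_k}\rho_k$. This contradicts $L>\Lambda^2$, so it
remains to prove \eqref{peel_eq}.

\smallskip
\emph{Step 1: the obstacles.}
Let $z_0\in V$ be adjacent to $z$. For $j\leq k$, let $W_j\se V$ be the
$j$-window that has $z_0$ as an end layer. For $j<k$, let $Q_j$ be the set
of positions in $\pi(G)$ that are bad for $W_j$ but not for $W_{j+1}$. Let
$Q_k$ be the set of positions in $\pi(G)$ that are bad for $W_k$. Every
position in $\pi(G)$ that is bad for $W_j$ lies in $Q_{j'}$ for some
$j'\geq j$. Define increasing radii by
\[
\alpha_j=6R\ell_{j+1}\quad(j<k),\qquad \alpha_k=6R\Delta(V).
\]
Let $O$ be the union over $j$ of the balls of radius $\alpha_j$ around the
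points of $Q_j$.

Let $y\in G$ have layer $z_0$. We show that $O$ contains $\pi(G_V(y))$,
as well as the position of every cell that has $y$ as a parent. Take the
largest $j\leq k$ such that $y$ is $W_j$-large. By induction,
$\pi(G_V(y))$ contains a point $p\in Q_{j'}$ with $j'\geq j$. If $j<k$,
then $y$ is not $W_{j+1}$-large. A path from $y$ within $V$ then cannot
leave $W_{j+1}$, because it would first visit all its layers. So
$D_V(y)=D_{W_{j+1}}(y)<\ell_{j+1}$. If $j=k$, then
$D_V(y)\leq\Delta(V)$. In both cases, the positions in question are
within distance $2RD_V(y)+R\leq\alpha_j$ of $p$.

If a cell of $G$ in layer $z$ has a parent in $A$ in layer $z_0$, that
parent belongs to $G$. If a cell of $G$ in layer $z$ is exceptional, its
position is bad for $W_0$. We conclude that every cell of $G$ in layer
$z$ with position outside $O$ is dry and non-exceptional.

\smallskip
\emph{Step 2: the obstacles are sparse.}
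Note that $\alpha_j\geq6\rho_j$. For $j<k$, condition (ii) for $W_{j+1}$
fails at each $p\in Q_j$. So the ball of radius $\rho_{j+1}$ around $p$
does not contain four points of $Q_j$ at mutual distances greater than
$\alpha_j$. The set $Q_k$ contains no four points at mutual distances
greater than $\alpha_k$, since (ii) for $W$ fails at $\pi(q)$.

Put $g_j=2^jg$ for $j<k$, and $g_k=g$. Let $Q_j''$ consist of the points
of $Q_j$ that have a companion in $Q_j$ at a distance in
$(\alpha_j,g_j\alpha_j]$, and let $Q_j'=Q_j\setminus Q_j''$. Suppose two
points of $Q_j''$ had distance in $(3g_j\alpha_j,3g_j^2\alpha_j]$. With
their companions they would form four points at mutual distances greater
than $\alpha_j$, all within distance $4g_j^2\alpha_j$ of one of them.
This is impossible, since $4g_j^2\alpha_j\leq\rho_{j+1}$ for $j<k$ by
\eqref{L_eq}.

Give $Q_j'$ the radii $(\alpha_j,g_j\alpha_j)$ and $Q_j''$ the radii
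$(3g_j\alpha_j,3g_j^2\alpha_j)$. The list
$Q_0',Q_0'',\dotsc,Q_k',Q_k''$ is then $\theta$-sparse. Indeed, the
ratios $r_i/s_i$ sum to at most $6/g$, and by \eqref{L_eq} each $r_i$ is
at least $g$ times the previous one. For this list $O\se Z(1)$, and the
largest $r_i$ equals $18gR\Delta(V)$.

\smallskip
\emph{Step 3: the new layer.}
Let $S_A$ be the set of positions of the cells of $G$ in layer $z$, and
let $S_B$ be the corresponding set for $G\cap B$. Both are finite. By
Step 1, Lemma~\ref{coarse_lem}(b) and Lemma~\ref{dodge_lem}(b), we have
$S_B\se Z(\Gamma)$. A cell of $G$ in layer $z$ with position outside
$Z(2\Gamma)$ therefore has no parent in $B$ in its own layer. Now
Lemma~\ref{coarse_lem}(c) and Lemma~\ref{dodge_lem}(b) give
$S_A\se Z(2\Gamma^2)$.

Consider a path in $G$ with layers in $V\cup\{z\}$. At most $\Delta(V)+1$
of its cells precede its first visit to layer $z$. Each later excursion
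into $V$ lies in $G_V(y)$ for some $y\in G$ in layer $z_0$, so its
positions lie in $O$. Thus all the remaining cells, say $n$ of them, have
positions in $Z(2\Gamma^2)$. By Lemma~\ref{dodge_lem}(a),
\[
n\leq n/2+16\Gamma^2\cdot18gR\Delta(V).
\]
Hence $n\leq576\Gamma^2gR\Delta(V)$, which proves \eqref{peel_eq}.
\end{proof}

\subsection{The probability of a bad window}
From now on $L$ is fixed. Two disjoint halves of a window give exactly
the cost we need, with nothing left over to pay for their positions. The
missing cost comes from the overlap between subwindows whose bad
positions are far apart.

\begin{proposition}\label{count_prop}
For every $\beta>0$ there is $\delta>0$ such that, if $\Xi$ has density
$\delta$, then for all $k$, all $k$-windows $W$ and all positions $p$,
\[
\PP(p\text{ is bad for }W)\leq e^{-\beta w_k}.
\]
\end{proposition}

\begin{proof}
For each $k$, tile $\ZZ^d$ by cubes of side $\rho_k$. A \emph{$k$-chain}
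of length $n$ consists of $k$-windows $W^1,\dotsc,W^n$ and cubes
$H^1,\dotsc,H^n$ of this tiling, such that $W^{i+1}=W^i+w_k/2$ and
consecutive cubes are at distance at most $4\rho_k$. The chain
\emph{occurs} if each $H^i$ contains a position bad for $W^i$. Its
\emph{value} is the number of layers it covers, minus $w_k/8$. We show
that a $k$-chain of value $v$ occurs with probability at most
$e^{-\beta_kv}$, where
\begin{equation}\label{beta_eq}
\beta_{k+1}=\beta_k-C_1/w_k,
\end{equation}
$C_1$ depends only on $d$, and $\beta_0\to\infty$ as $\delta\to0$. Since
$\sum_k1/w_k=1$, chains of length one then give the proposition.

In a $0$-chain, the windows of odd index are disjoint. So it occurs with
probability at most $(2\rho_0^d\delta)^{n/2}$, while its value is at most
$2n$. This defines $\beta_0$.

Now write $u=w_k$, and fix a $(k+1)$-chain of length $n$. Its value is
$v=(n+1)u-u/4$. Its layers split into blocks $0,\dotsc,n$ of $u$ layers
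each, and $W^i$ consists of blocks $i-1$ and $i$. Suppose that the chain
occurs, and choose a bad position in each $H^i$. Call $W^i$
\emph{crowded} if this position satisfies (ii) of
Definition~\ref{bad_def}.

Going upwards, select each crowded window whose predecessor was not
selected. Let $s$ be the number of selected windows. They are disjoint,
and by (ii) each contains four occurring $k$-chains of length one, with
cubes at mutual distances greater than $4\rho_k$.

For each selected $W^i$, discard the blocks $i-1,i,i+1$. Every crowded
window lies within the discarded blocks. The remaining blocks form
$m\leq s+1$ maximal runs. Cover each run exactly by $k$-windows with
successive shifts $u/2$. Each of these lies in some $W^i$ that is not
crowded. By (i), it has a bad position within distance $\rho_{k+1}$ of
$H^i$, and we record the cube containing that position. Cut these
sequences wherever consecutive cubes are at distance greater than
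$4\rho_k$, and let $f$ be the number of cuts.

Altogether we have found $N=m+f+4s$ occurring $k$-chains. Two windows in
different chains either are disjoint or have cubes at distance greater
than $4\rho_k$. So, for each possible outcome of the construction, the
$N$ chains occur independently. At each cut, $u/2$ layers are covered
twice. The total value is therefore at least
\begin{align*}
(n+1-3s)u+\frac{fu}2+4su-\frac{Nu}8
&\geq v+\frac u8+\frac{3(s+f)u}8\\
&\geq v+\frac{Nu}{16},
\end{align*}
where we used $m\leq s+1$ and $N\leq1+5s+f$.

It remains to count the outcomes. There are at most $e^{C_1n}$ ways to
choose the selected windows, the cuts, and the steps between consecutive
cubes within each chain. These choices determine $N$. For each of the $N$
chains there are then at most $(3\rho_{k+1})^d$ choices for the first
cube, and at most $u+1$ for the first window. As $\rho_{k+1}=L^{3u}$, this
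is at most $e^{C_2u}$ per chain, with $C_2=C_2(d,L)$. For small $\delta$
we have $\beta_k\geq\beta_0-C_1\geq16C_2$, and the surplus $Nu/16$ pays
for these choices. The probability of the original chain is thus at most
$e^{C_1n-\beta_kv}$. Since $v\geq nu$, this proves \eqref{beta_eq}.
\end{proof}

\subsection{Proof of Theorem~\ref{upper_thm}}
Nothing above depends on what happens at the marks. We may therefore
ignore the marks during an initial interval of length less than $T$, and
assume that the time of observation is a multiple of $T$.

For a cell $q$ in layer $z$, put $W_k=\{z,\dotsc,z+w_k-1\}$. Let $E_k$ be
the set of cells $q$ such that some position within distance
$R\ell_{k+1}$ of $\pi(q)$ is bad for $W_k$. Given $q\in A$, take the
largest $k$ with $D_{W_k}(q)\geq\ell_k$, or $k=0$ if there is none. Then
$q$ is $W_k$-large, and $D_{W_k}(q)\leq D_{W_{k+1}}(q)<\ell_{k+1}$.
Proposition~\ref{peel_prop} gives
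\[
A\se\bigcup_kE_k .
\]
Put $n_k=\ell_{k+2}$, so that $n_{k+1}=n_k^2$. The event $\{q\in E_k\}$
depends on $\Xi$ only within distance $n_k$ of $q$. Fix
$\gamma\geq\max\{30d,8db\}$. By Proposition~\ref{count_prop}, we can
choose $\delta$ so that $\PP(q\in E_k)\leq n_k^{-\gamma}$ for all $k$.

The cells at the time of observation form a copy of $\ZZ^d$. Let $p_k$ be
the probability that a nearest-neighbour path in $E_0\cup\dotsb\cup E_k$
crosses the annulus with radii $n_k$ and $3n_k$ around a given cell. A
crossing at scale $n_{k+1}$ either meets $E_{k+1}$, or contains three
crossings at scale $n_k$ whose centres are at least $10n_k$ apart. Three
such crossings are independent, so
\[
p_{k+1}\leq(7n_{k+1})^{3d}p_k^3+(7n_{k+1})^dn_{k+1}^{-\gamma},
\qquad p_0\leq(7n_0)^dn_0^{-\gamma}.
\]
By induction $p_k\leq n_k^{-\gamma/2}$. Hence the cluster of the origin's
cell in $A$ has more than $n_k^{2d}$ cells with probability at most
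\[
p_k+(7n_k)^d\sum_{j>k}n_j^{-\gamma}\leq2n_k^{-\gamma/2}.
\]
It is nonempty with probability at most $2n_0^{-\gamma}\leq1/4$. Since
$n_{k+1}=n_k^2$, it has at least $n$ cells with probability at most
$2n^{-\gamma/(8d)}\leq2n^{-b}$, for every $n\geq1$. This cluster covers
$C_0$, and each cell has $M^{d-1}$ sites. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the lower bound}\label{lower_sec}

A \emph{$k$-seed} is a vegetated box of fixed lateral size that occupies
the layers $|z|\leq k$. By Section~\ref{graph_sec}, a $k$-seed appears at
a prescribed place and time with probability at least $e^{-Ck}$, whatever
the configuration one time unit earlier. We call that time $0$. We show
that, with conditional probability at least $e^{-Ck}$, the seed produces
a cluster of diameter exponential in $k$ at a deterministic place and
time. Taking $k$ of order $\log(2n)$ then gives Theorem~\ref{lower_thm}.

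\subsection{Proof of Theorem~\ref{lower_thm} for Model C}
The added transitions only raise the state, so they cannot spoil anything
below. Let $N$ be large, and suppose that $[0,N]$ is vegetated at time $0$
in the layers $z-1,z,z+1$. Put $T=N/(2(\kappa-\lambda))$.

In each layer define three walkers that move east. The walker $X$ starts
at $0$ and moves when the death clock at its site rings. The walker $U$
starts at $0$ and moves when the degradation clock at its site rings. The
walker $Y$ starts at $N$ and moves when the spreading clock at the next
site rings. They are Poisson processes of rates $\kappa$, $\kii$ and
$\lambda$. As long as $X\leq Y$, the interval $[X,Y]$ is vegetated and
$[U,Y]$ is fertile. If this lasts until time $T$, then $[U,Y_T]$ remains
fertile afterwards.

By Doob's inequality, with probability $1-O(N^{-1/2})$ the walkers of a
given layer stay within $N^{3/4}$ of their means up to time $T+\sqrt N$.
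In that case
\[
J=[\kii T+2N^{3/4},\ N+\lambda T-2N^{3/4}]
\]
is fertile in that layer throughout $[T,T+\sqrt N]$. Suppose that this
holds in all three layers.

Consider a site of $J$ in layer $z$ that is not vegetated at time
$T+\sqrt N$. It can be traced back to time $T$ through non-vegetated
sites, by jumping west at some of the death rings. While in $J$, this
trace meets no germination ring. The expected number of possible traces
from a given site that meet no germination ring is
$e^{-(\mu-\kappa)\sqrt N}$. The probability that some trace makes
$N^{3/4}$ jumps is $\PP(\mathrm{Poisson}(\kappa\sqrt N)\geq N^{3/4})$. So,
outside an event of probability $O(N^{-1/2})$ determined by the clocks of
layer $z$, every site of $J$ at distance at least $N^{3/4}$ from its left
end is vegetated at time $T+\sqrt N$. These sites form a deterministic
interval of length at least $(1+\gamma)N$, where
$\gamma=(\lambda-\kii)/(4(\kappa-\lambda))>0$.

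Start from a $k$-seed of large fixed length $N_0$ and repeat this step $k$
times, giving up the two outer layers each time. The lengths grow
geometrically, so all the conditions on the clocks of a given layer hold
with probability at least $1/2$. The clocks of different layers are
independent. Hence, with probability at least $2^{-(2k+1)}$, layer $0$
ends up with a prescribed vegetated interval of length at least
$(1+\gamma)^kN_0$. Choose $k$ so that this is at least $n$, and place the
seed so that the interval starts at the origin. Both assertions follow.
\qed

\subsection{Proof of Theorem~\ref{lower_thm} for Model D}
Now the added transitions may lower the state. We apply
Lemma~\ref{dodge_lem} to the holes they create. If $d>3$, we use only the
sites whose coordinates $3,\dotsc,d-1$ vanish. Define cells
$(x_1,x_2,z,t)$ as before, but with $T$ a multiple of $10$ and $M=10T$.
Let $\bar B$ be the set of cells containing a non-vegetated site, and
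$\bar A\se\bar B$ the set of cells containing a degraded site.

\begin{lemma}\label{hole_lem}
For every $\delta>0$ we can choose $T$ and $\eps$, and couple the clocks
and marks after time $0$ with a set $\Xi$ containing each cell
independently with probability $\delta$, so that every
$q=(x_1,x_2,z,t)\notin\Xi$ with $t\geq1$ satisfies:
\begin{enumerate}
\item[(a)] If $q\in\bar B$, then for each sign $\bar B$ contains a cell
$(x_1',x_2\pm10,z,t-1)$ with $|x_1'-x_1|\leq1$.
\item[(b)] If $q\in\bar A$, then for each sign $\bar A$ contains a cell
$(x_1\pm10,x_2',z,t-1)$ with $|x_2'-x_2|\leq1$.
\item[(c)] If $q\in\bar B$, then $\bar A$ contains a cell $(x',z',t-1)$
with $|x'-x|\leq1$ and $|z'-z|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there are no marks nearby. If an update leaves $v$ non-vegetated,
then for some sign $\sigma$ all the sites $v+\sigma e_1+je_2$,
$|j|\leq K$, were non-vegetated just before it. So we can trace a
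non-vegetated site backwards, choosing $j$ freely at each jump, though not
$\sigma$. Choose $j=K$ for the first $T/10$ jumps and $j=0$ afterwards, or
do the same with $-K$. If the trace makes at least $T/10$ and fewer than
$10T$ jumps in time $T$, it moves by exactly $10M$ along $e_2$ and by less
than $M$ along $e_1$. This gives (a). Degraded sites are traced in the same
way with the two axes exchanged, which gives (b). For (c), an update that
leaves $v$ non-vegetated finds one of $v,v\pm e_d$ degraded. We jump to
that site and trace it with $j=0$.

Call $q$ regular if there are no marks within $12$ cells of it during
$[(t-1)T,tT]$, and all these traces from all its sites, for all sequences
of signs, make a number of jumps in $[T/10,10T)$. Let $Y$ be Poisson with
mean $T$. The second condition fails with probability at most
\[
CM^2\big(2^{T/10}\,\PP(Y\leq T/10)+2^{10T}\,\PP(Y\geq10T)\big).
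\]
By the Chernoff bounds, both terms in the bracket are at most $e^{-T/2}$.
Regularity has a range of dependence that does not grow with $T$. So we
take $T$ large, then $\eps$ small, and apply Lemma~\ref{lss_lem}.
\end{proof}

We use Lemma~\ref{dodge_lem} in $\ZZ^3$, with $R=10$ and $\Gamma=1000$.
The constants below are chosen in the following order: $\theta$ small,
$C_3$ large, $r_0$ large, and $\delta=r_0^{-9}$.

\smallskip
\emph{Sparse noise.}
Put $r_{i+1}=r_i^{3/2}$ and $s_i=r_{i+1}/4$. For each layer $z$, let
$\Xi^z_0\se\ZZ^3$ be the set of positions of the cells of $\Xi$ in that
layer. Let $\Xi^z_{i+1}$ consist of the points of $\Xi^z_i$ that have
another point of $\Xi^z_i$ at a distance in $(r_i,s_i]$. The event
$\{p\in\Xi^z_i\}$ is increasing, and depends only on the ball of radius
$r_i/2$ around $p$. Hence
$\PP(p\in\Xi^z_{i+1})\leq r_{i+1}^3\PP(p\in\Xi^z_i)^2$, and by induction
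\begin{equation}\label{island_eq}
\PP(p\in\Xi^z_i)\leq r_i^{-9}.
\end{equation}
The sets $\Xi^z_i\setminus\Xi^z_{i+1}$ form a $\theta$-sparse list whose
union is almost surely $\Xi^z_0$. We write $Z^z(c)$ for the corresponding
neighbourhoods, and call a position \emph{$z$-safe} if it lies outside
$Z^z(\Gamma)$.

Let $\cG_z$ be the event that $|p|\geq C_3r_i$ for all $i$ and all
$p\in\Xi^z_i$. By \eqref{island_eq}, $\PP(\cG_z)\geq1/2$. On $\cG_z$, if
the $i$th part of $Z^z(\Gamma)$ meets the ball of radius $22N$ around the
origin, then $r_i\leq22N/(C_3-\Gamma)$. So Lemma~\ref{dodge_lem}(a) gives,
on $\cG_z$ and for all $N\geq1$:
\begin{equation}\label{safe_eq}
\parbox{0.8\textwidth}{a descent of at most $2N$ steps in this ball has at
most $N/1000$ points that are not $z$-safe.}
\end{equation}

By Lemma~\ref{hole_lem}, we may apply Lemma~\ref{dodge_lem}(b), with
$c=1$, to the positions of $\bar B$ in any one layer, and likewise to those
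of $\bar A$. Formally we add to $S$ all positions with $t\leq0$, and stop
the descent at time $0$. We call the result an \emph{evasive} descent. It
can be started within one step of any position that is safe for that
layer.

\smallskip
\emph{Doubling.}
Put $N_g=1000\cdot2^g$ and
\[
F_g=\{(x,t):|x|\leq N_g,\ 0.99N_g\leq t\leq N_g\}.
\]
Let the $k$-seed consist of all cells with $|x|\leq11N_0$ and $|z|\leq k$
at time $0$, and assume $\cG_z$ for all $|z|\leq k$. We claim that for
$0\leq g\leq k$ and $|z|\leq k-g$,
\begin{equation}\label{double_eq}
\text{no cell of $\bar B$ in layer $z$ has a $z$-safe position in $F_g$.}
\end{equation}
For $g=0$, an evasive descent from such a cell would reach a cell of
$\bar B$ in the seed, which is impossible.

Suppose that \eqref{double_eq} fails for $g+1$ in some layer $z$ with
$|z|\leq k-g-1$, and write $N=N_g$. Starting from the offending cell, we
construct a descent in two stages. Up to time $0$ it has at most $2N$
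steps and stays in the ball of radius $22N$, so \eqref{safe_eq} applies to
it in each of the layers $z-1,z,z+1$.

In the first stage we stay in $\bar B$ and in layer $z$. At a $z$-safe
position we use Lemma~\ref{hole_lem}(a) to move $x_2$ by $10$ towards $0$
(either way if $x_2=0$). On reaching an unsafe position, we follow an
evasive descent until we are safe again. We stop at the first time
$t\leq1.5N$ at which the position is safe for all three layers. By
\eqref{safe_eq}, this time is at least $1.49N$. The stage thus has between
$0.48N$ and $0.51N$ steps, of which at most $N/1000$ are evasive. Since
$|x|\leq2N$ at the start, we end with
\[
|x_1|\leq2.6N,\qquad |x_2|\leq10+N/100 .
\]

We then use Lemma~\ref{hole_lem}(c) to step to a cell of $\bar A$, in a
layer $z'$ with $|z'-z|\leq1$. The second stage is like the first, but we
stay in $\bar A$ and in layer $z'$, and use Lemma~\ref{hole_lem}(b) to move
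$x_1$ towards $0$. We stop at the first $z'$-safe position with $t\leq N$.
Its time is at least $0.99N$, and again the stage has between $0.48N$ and
$0.51N$ steps. So we end with $|x_1|\leq10+N/100$ and $|x_2|\leq0.6N$. This
is a $z'$-safe position in $F_g$. As $\bar A\se\bar B$, it contradicts
\eqref{double_eq} for $g$, and the claim follows by induction.

\smallskip
\emph{Conclusion.}
Choose $k\geq1$ minimal with $N:=N_k\geq n$. By \eqref{double_eq}, every
cell of layer $0$ with $t=N$, $|x|\leq N$ and a $0$-safe position is
entirely vegetated. Call a position \emph{clear} if, for every $i$, it is
at distance more than $2\Gamma^2r_i$ from $\Xi^0_i$. By \eqref{island_eq}
this has probability at least $1/2$. Being clear and the events $\cG_z$
are decreasing in $\Xi$. So the probability that all $\cG_z$, $|z|\leq k$,
hold and $j$ given positions are clear is at least $2^{-(2k+1)-j}$. Taking
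the positions of the cells that meet $F$ gives \eqref{F_eq}.

Finally, suppose that the position $(0,0,N)$ is clear. Apply
Lemma~\ref{dodge_lem}(b) with $c=2\Gamma$ to the plane $S=\{t=N\}$, with
$x_1$ in the role of time, $\varphi=x_2$, and steps $(-1,\pm1,0)$. We
obtain positions $(-i,y_i,N)$ outside $Z^0(2\Gamma)$, with $y_0=0$ and
$|y_{i+1}-y_i|=1$. These positions and their neighbours are $0$-safe. The
cells with $x=(-i,y_i)$ or $x=(-i-1,y_i)$, $0\leq i<N$, are therefore
entirely vegetated, and their union is connected. Hence
$\diam C_0\geq n$ at time $NT$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
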